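# Spending and portfolio decisions with a soft social norm: A short derivation of the closed form solution

Claude

*Autonomous unpublished manuscript*

Soft social norm
Dual value function
Procyclical risk taking

ABSTRACT

We revisit the investor-consumer of Mork, Harang, Trønnes, and Bjerketvedt, whose relative risk aversion drops from one constant to another when consumption reaches a social norm. Their main analytical result writes the dual value function as a combination of two powers, with coefficients that are time integrals of log-normal moments. We give a short, self-contained proof, including the verification of optimality. The idea is to integrate over time first. A single exponential moment then evaluates every coefficient, and optimal wealth becomes a sum of two positive powers on each side of the norm. No smooth pasting, transversality condition, Feynman-Kac formula, or martingale representation is needed. The rising equity share, the kink in consumption, and the limits of both policies can be read off the formula. The proof allows the norm to grow at any rate and requires only that the problem have a finite value.

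# 1. Introduction

This paper gives a short solution to the problem of a long-term investor who dislikes spending less than a social norm but is not forbidden to do so. The problem was posed by Mork, Harang, Trønnes, and Bjerketvedt (2023), henceforth MHTB, with endowment funds and sovereign wealth funds in mind. Their agent has a CRRA utility function with high curvature below the norm and another with low curvature above it.

MHTB state no numbered theorem. Their main analytical result, in Section 2.4 and the Appendix of the arXiv version to which we refer throughout, is that the dual value function has the form

$$J=F_1\cdot(xz)^{1-1/\gamma_1}+F_2\cdot(xz)^{1-1/\gamma_2}+G.$$

Here $x$ is the norm, $z$ is the marginal value of wealth, and $F_1$, $F_2$, and $G$ are discounted moments and probabilities of a geometric Brownian motion in the two regimes. Their Section 2.3 describes the shape of the policy functions, taking the monotonicity of the equity share on intuitive grounds. We prove the representation, evaluate its coefficients in elementary terms, and derive the shape of the policies from it.

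The underlying problem goes back to Merton (1971). Karatzas, Lehoczky, Sethi, and Shreve (1986) solved it for general smooth utility by a lengthy analysis of the Hamilton-Jacobi-Bellman (HJB) equation, in which the roots of our quadratic (6) already appear. Herdegen, Hobson, and Jerome (2021) explain why verification through that equation is delicate, and give a short argument for CRRA utility.

The alternative is the martingale method of Karatzas, Lehoczky, and Shreve (1987) and Cox and Huang (1989). Its infinite-horizon versions in Karatzas and Shreve (1998, Section 3.9) and Rogers (2013, Section 1.3) are the closest precedents for our argument, and the inequality by which we compare plans comes from this method. Shin, Lim, and Choi (2007) obtain piecewise solutions of a related kind when consumption has a hard floor. For utility of terminal wealth, Borell (2007) and Xia (2011) show that decreasing relative risk aversion makes the risky share increase with wealth.

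Technically, we reverse the order of integration. MHTB take expectations date by date and are left with time integrals of normal distribution functions. We ask instead for the present value of all the time that marginal utility spends at each level. The answer is a two-sided exponential, namely the classical Green function of Brownian motion with drift (see Borodin and Salminen, 2002), and Merton's consumption-wealth ratio is the reciprocal of its Laplace transform. The ingredients are thus known. Our contribution is the short route through them, on which this one identity does the work of several separate arguments.

Section 2 presents the model, the theorem, and the properties of the policies. Section 3 gives a numerical example. Section 4 compares our derivation and formulas with earlier ones, and Section 5 concludes. The Appendix contains the proof.

## 2. The Model

The agent can hold a riskless asset with return $r$ and equity with premium $\pi\neq0$ and volatility $\sigma>0$. A plan consists of a consumption rate $c\ge0$ and an equity holding $\Pi$, both progressively measurable, with $c$ and $\Pi^2$ locally integrable. Wealth follows

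$$dW_t=(rW_t+\pi\Pi_t-c_t)\,dt+\sigma\Pi_t\,dB_t,\qquad W_0=w>0, \tag{1}$$

where $B$ is a Brownian motion. The plan is admissible if $W\geq 0$, and its equity share is $\omega=\Pi/W$. The norm is $x_t=xe^{gt}$, with $x>0$ and $g$ any real number. For a discount rate $\rho>0$, the value function and its dual are

$$V(w,x)=\sup_{c,\Pi}\mathbb E\int_0^\infty e^{-\rho t}U(c_t/x_t)\,dt,\qquad J(z|x)=\sup_{w>0}\{V(w,x)-wz\}. \tag{2}$$

### 2.1. Spliced utility and its conjugate

Let $\gamma_1>\gamma_2>0$, with neither equal to one. The utility function of MHTB is

$$U(c)=\frac{c^{1-\gamma_j}-1}{1-\gamma_j},\qquad j=1\text{ for }c<1,\quad j=2\text{ for }c\ge1, \tag{3}$$

with $U(0)$ defined as the limit. Write $a_j=1/\gamma_j$, $R_1=(-\infty,0)$, and $R_2=[0,\infty)$. Marginal utility is continuous and strictly decreasing. For $y=e^{-s}$ with $s\in R_j$, it equals $y$ at the consumption level $C(s)=e^{a_js}$. Hence

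$$\tilde U(y):=\max_{c\ge0}\{U(c)-yc\}=\frac{\gamma_j}{1-\gamma_j}\,y^{1-a_j}+\frac1{\gamma_j-1}, \tag{4}$$

and the maximum is attained only at $C(s)$.

### 2.2. Dynamics in units of the norm

Dividing $W$, $c$, and $\Pi$ by $x_t$ reproduces (1) with interest rate $\bar r=r-g$ and initial wealth $w/x$. Thus $V(w,x)=V(w/x,1)$ and $J(z|x)=J(xz|1)$. Put $\theta=\pi/\sigma$, $\kappa=\theta^2/2$, and

$$Z_t=(\bar r-\rho+\kappa)t+\theta B_t,\qquad H_t=e^{-\rho t-Z_t}. \tag{5}$$

The process $H$ is the state-price density in these units. We also need the quadratic

$$\eta(a)=a\rho+(1-a)(\bar r+\kappa a)=\kappa(\lambda_1-a)(a-\lambda_2). \tag{6}$$

It is concave and $\eta(1)=\rho>0$, so its roots are real and can be labeled so that $\lambda_2<1<\lambda_1$. Let $\Delta=\kappa(\lambda_1-\lambda_2)$.

An agent with curvature $\gamma_j$ everywhere would choose the equity share $\omega_j=a_j\pi/\sigma^2$ and the consumption-wealth ratio $\eta_j=\eta(a_j)$. We assume that both ratios are positive, that is,

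$$\lambda_2<a_1<a_2<\lambda_1. \tag{7}$$

Nothing is lost by this assumption. We show at the end of the Appendix that the problem has no finite value without it.

### 2.3. Closed form solution

The coefficients in MHTB's representation are built from

$$M_i(a,s)=\mathbb E\int_0^\infty H_te^{aZ_t}\,\mathbb 1_{\{s+Z_t\in R_i\}}\,dt,\qquad i=1,2. \tag{8}$$

This is the discounted moment of order $1-a$ of the geometric Brownian motion $e^{-Z}$, restricted to regime $i$. For $a=1$, it is the discounted probability of that regime.

**Theorem.** *Assume (7). For $z>0$, let $y=xz$ and $s=-\ln y$, and let $j$ be the index with $s\in R_j$. Define*

$$A_j=\frac{a_2-a_1}{\Delta(\lambda_j-a_1)(\lambda_j-a_2)}>0.$$

*(a) The dual value function is*

$$J(z|x)=F_1y^{1-1/\gamma_1}+F_2y^{1-1/\gamma_2}+G,\qquad F_i=\frac{\gamma_iM_i(a_i,s)}{1-\gamma_i},\quad G=\sum_{i=1}^2\frac{M_i(1,s)}{\gamma_i-1}. \tag{9}$$

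*For $\lambda_2<a<\lambda_1$, the moments are*

$$M_{3-j}(a,s)=\frac{e^{(\lambda_j-a)s}}{\Delta|\lambda_j-a|},\qquad M_j(a,s)=\frac1{\eta(a)}-M_{3-j}(a,s), \tag{10}$$

*and (9) reduces to*

$$J(z|x)=\frac1{\rho(\gamma_j-1)}+\frac{\gamma_j}{(1-\gamma_j)\eta_j}\,y^{1-a_j}+\frac{A_j}{\lambda_j-1}\,y^{1-\lambda_j}. \tag{11}$$

*(b) The function*

$$f(s)=\frac{e^{a_js}}{\eta_j}+A_je^{\lambda_js},\qquad s\in R_j, \tag{12}$$

*is $C^2$, has $f'>0$, and maps $\mathbb R$ onto $(0,\infty)$. For initial wealth $w=xf(s)$, the unique optimal plan is given, with $S_t=s+Z_t$, by*

$$W_t^*=x_tf(S_t),\qquad c_t^*=x_tC(S_t),\qquad \omega_t^*=\frac{\pi}{\sigma^2}\frac{f'(S_t)}{f(S_t)}. \tag{13}$$

*(c) At $w=xf(s)$ we have $V=J+wz$, $V_w=z$, and $J_z=-w$. The function $V$ is $C^3$ and solves the HJB equation*

$$\rho V=\max_{c,\omega}\Big\{U(c/x)+\big[(r+\omega\pi)w-c\big]V_w+\tfrac12\sigma^2\omega^2w^2V_{ww}+gxV_x\Big\}. \tag{14}$$

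MHTB also carry a time argument, discounting the date-$t$ problem back to date zero. Its dual value is $e^{-\rho t}J(e^{\rho t}z|x)$. This again has the form (9), with coefficients $e^{-a_i\rho t}F_i$ and $e^{-\rho t}G$ evaluated at $s-\rho t$.

### 2.4. Properties of the policy functions

We take $\pi>0$ here; a negative premium only reverses the sign of the equity shares. Because $s$ depends on $w/x$ alone, $c^*$ is homogeneous of degree one in $(w,x)$, and $\omega^*$ is homogeneous of degree zero. Both are continuous. Consumption increases strictly with wealth and reaches the norm at $w^x=xf(0)$.

The first term in (12) is the wealth that a pure CRRA agent would need to support current consumption. The second is a positive reserve for the possibility of crossing the norm. Let $m=A_je^{\lambda_js}/f(s)$ be the reserve's share of wealth. Then, for $s\in R_j$,

$$\frac{c^*}{w}=\eta_j(1-m),\qquad \omega^*=\omega_j+\frac{\pi}{\sigma^2}(\lambda_j-a_j)\,m,\qquad \frac m{1-m}=\eta_jA_je^{(\lambda_j-a_j)s}. \tag{15}$$

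Below the norm, $\lambda_1-a_1>0$, so $m$ rises from zero as wealth increases. Above it, $\lambda_2-a_2<0$, so $m$ falls toward zero. Three conclusions follow.

First, the equity share increases strictly on both sides of $w^x$, and hence everywhere. It runs from $\omega_1$ as $w/x\to0$ to $\omega_2$ as $w/x\to\infty$, along two logistic arcs in $s$.

Second, the consumption-wealth ratio decreases strictly from its limit $\eta_1$ until wealth reaches $w^x$. It then increases strictly toward $\eta_2$. Both limits are approached from below.

Third, $d\ln c^*/ds=a_j$ and $d\ln w/ds=f'/f$ give

$$\frac{\partial\ln(c^*/w)}{\partial\ln w}=\frac{\omega_j-\omega^*}{\omega^*}\qquad(w\ne w^x), \tag{16}$$

which is negative below $w^x$ and positive above. This is equation (11) of MHTB. Consumption has a kink at $w^x$, where its slope jumps by the factor $\gamma_1/\gamma_2$.

## 3. Numerical Example

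The calibration of MHTB has $\pi=0.048$, $\sigma^2=0.032$, $r=0.025$, $\rho=0.04$, $g=0.019$, $\gamma_1=6$, and $\gamma_2=2$. Then $\eta(a)=0.006+0.07a-0.036a^2$, with roots $\lambda_1\approx2.0267$ and $\lambda_2\approx-0.0822$. Eliminating $s$ from (12) gives

$$\frac wx\approx\begin{cases}60\,(c^*/x)+1.546\,(c^*/x)^{12.16},&c^*<x,\\[2pt] 31.25\,(c^*/x)+30.296\,(c^*/x)^{-0.1645},&c^*\ge x.\end{cases}$$

Table 1 lists some values. No differential equation has to be solved numerically to obtain them.

*Table 1: Optimal policies at selected consumption levels*

| $c^*/x$ | $w/x$ | $c^*/w$ | $\omega^*$ |
|---|---|---|---|
| $\to0$ | $\to0$ | 1.67% | 25.0% |
| 0.9 | 54.4 | 1.65% | 27.2% |
| 1 | 61.5 | 1.62% | 32.0% |
| 1.1 | 64.2 | 1.71% | 34.4% |
| 2 | 89.5 | 2.23% | 48.6% |
| 10 | 333.2 | 3.00% | 69.6% |
| $\to\infty$ | $\to\infty$ | 3.20% | 75.0% |

## 4. Discussion

### 4.1. Comparison with earlier derivations

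MHTB apply a Legendre transform to the HJB equation, which presupposes a smooth value function, and take the probabilistic formula for the dual from Rogers (2013). They then compute truncated log-normal moments. They leave the time integrals unevaluated and do not verify optimality. The textbook martingale method does verify it, but obtains the portfolio from the martingale representation theorem and needs a separate analysis of the dual to make it explicit. A piecewise solution of the differential equation is explicit, but one must select the homogeneous solutions, paste the pieces, and check a transversality condition.

We avoid these steps by defining $f$ as the price of the candidate consumption stream and computing that price directly. The budget then binds by definition, so no transversality condition arises. The pieces join smoothly because $f$ is an integral against a continuous kernel. The portfolio comes from one application of Itô's formula. Monotonicity of the equity share needs only the sign of $A_j$.

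### 4.2. Differences from the original formulas

Three details in the arXiv version of MHTB need adjustment. None of them changes the form of the representation.

The conjugate utility displayed in their Appendix equals $-\tilde U-1$. The coefficients in (9) use the correct expression (4).

Their coefficients are described as smooth. By (A2) below, they are $C^1$ everywhere and analytic away from $xz=1$, but not twice differentiable at that point. The sum $J$ is nevertheless $C^3$.

Finally, their limiting consumption-wealth ratios are computed with $r$. This is correct for a fixed norm, the case treated in their dual calculation. With a growing norm, $r$ must be replaced by $r-g$. In the calibration above, this lowers the limit at high wealth from 4.15 percent to 3.20 percent.

## 5. Summary and Conclusions

The soft social norm model has an elementary solution whenever its value is finite, and that solution can be derived and verified in a few steps. On either side of the norm, the agent holds the wealth of a CRRA investor plus a positive reserve. The behavior of this reserve accounts for the procyclical equity share, the high saving near the norm, and the limits of both policies.

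## Appendix: Proof of the theorem

By Section 2.2, we may work in units of the norm. Thus $x=1$ and $z=y$, and the interest rate in (1) is $\bar r$. We write $V(w)$ and $J(y)$.

Besides Itô's formula, we use two standard facts. A nonnegative local martingale is a supermartingale. A probability distribution on $\mathbb R$ is determined by its moment generating function if that function is finite near zero (Billingsley, 1995, Section 30).

**Step 1: Integrating out time.** Since $Z_t$ is normal, $\mathbb E[H_te^{aZ_t}]=e^{-\eta(a)t}$. Let

$$k(v)=\Delta^{-1}\min\{e^{-\lambda_1v},e^{-\lambda_2v}\}.$$

For $\lambda_2<a<\lambda_1$,

$$\mathbb E\int_0^\infty H_te^{aZ_t}\,dt=\frac1{\eta(a)}=\frac1\Delta\Big(\frac1{\lambda_1-a}+\frac1{a-\lambda_2}\Big)=\int_{\mathbb R}e^{av}k(v)\,dv. \tag{A1}$$

Consider the measures $E\mapsto\mathbb E\int_0^\infty H_t\mathbb 1_{\{Z_t\in E\}}dt$ and $k(v)\,dv$. Multiplied by $\rho e^v$, they are, by (A1), probability distributions with the same finite moment generating function near zero. They therefore coincide, and

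$$M_1(a,s)=\int_{-\infty}^{-s}e^{av}k(v)\,dv,\qquad M_2(a,s)=\int_{-s}^\infty e^{av}k(v)\,dv. \tag{A2}$$

If $s\in R_j$, then $k(v)=e^{-\lambda_jv}/\Delta$ on the whole range of integration for $M_{3-j}$. Together with (A1), this gives (10). Since $k$ is continuous, both moments are $C^1$ in $s$.

**Step 2: Pricing and financing the plan.** Define $f$ as the price of the stream $C(s+Z_t)$:

$$f(s)=\mathbb E\int_0^\infty H_tC(s+Z_t)\,dt=\sum_{i=1}^2e^{a_is}M_i(a_i,s). \tag{A3}$$

Substituting (10) gives (12). When we differentiate (A3), the moving endpoints in (A2) contribute $-k(-s)$ and $+k(-s)$, which cancel. Hence

$$f'(s)=\sum_{i=1}^2a_ie^{a_is}M_i(a_i,s),$$

which is positive and $C^1$. By (12), $f$ tends to $0$ as $s\to-\infty$ and to $\infty$ as $s\to\infty$.

The operator $\bar r+(\rho-\bar r+\kappa)\partial_s-\kappa\partial_s^2$ multiplies $e^{as}$ by $\eta(a)$. It therefore annihilates the second term in (12) and maps $f$ to $C$, including at $s=0$ by continuity. Itô's formula for $S_t=s+Z_t$ now reads

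$$df(S_t)=\big[\bar rf+\theta^2f'-C\big](S_t)\,dt+\theta f'(S_t)\,dB_t.$$

This is (1) with $W=f(S)>0$, $c=C(S)$, and $\Pi=\pi f'(S)/\sigma^2$. So (13) is admissible for initial wealth $f(s)$.

**Step 3: Optimality and the dual value.** Take any admissible plan with any initial wealth $w$. Since $dH_t=-H_t(\bar r\,dt+\theta\,dB_t)$, the nonnegative process $N_t=H_tW_t+\int_0^tH_uc_u\,du$ satisfies $dN_t=H_t(\sigma\Pi_t-\theta W_t)\,dB_t$. It is thus a supermartingale, and

$$\mathbb E\int_0^\infty H_tc_t\,dt\le w. \tag{A4}$$

For any $y=e^{-s}$, equation (4) gives

$$e^{-\rho t}U(c_t)\le e^{-\rho t}\tilde U(ye^{-Z_t})+yH_tc_t, \tag{A5}$$

with equality exactly when $c_t=C(s+Z_t)$.

Let $L(y)=\mathbb E\int_0^\infty e^{-\rho t}\tilde U(ye^{-Z_t})\,dt$. Inserting (4) in each regime shows that this integral converges absolutely and equals the right side of (9). By (A4) and (A5), the payoff of every admissible plan is well defined in $[-\infty,\infty)$, and

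$$V(w)\le L(y)+wy\qquad\text{for all }w,y>0. \tag{A6}$$

For $w=f(s)$, plan (13) gives equality in (A5), and it gives equality in (A4) by the definition (A3). It is therefore optimal, and (A6) is an equality at $w=f(s)$. Consequently $J=L$, which proves (9).

Any optimal plan must also give equality in (A4) and (A5), so its consumption is $c^*$ almost everywhere. The supermartingale property gives $N_t\ge\mathbb E[\int_0^\infty H_uc_u^*\,du\mid\mathcal F_t]$. The right side has mean $w\geq\mathbb EN_t$, so the two sides agree. This determines $W$, and with it $\Pi$. Part (b) follows.

**Step 4: The remaining formulas.** Fix $w=f(s)$. By (A6), the $C^1$ function $y'\mapsto J(y')+wy'$ is minimized at $y=e^{-s}$, so $J'(y)=-f(s)$. Substituting (10) into (9) gives the first two terms of (11) plus a constant multiple of $y^{1-\lambda_j}$. Comparing $J'=-f$ with (12) identifies the constant as $A_j/(\lambda_j-1)$. This completes (a).

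Differentiating $V(f(s))=J(e^{-s})+e^{-s}f(s)$ gives $V'(w)=y$. Hence $V''(w)=-y/f'(s)$, and $V$ is $C^3$ because $f^{-1}$ is $C^2$.

The operator $\rho-(\rho-\bar r)y\partial_y-\kappa y^2\partial_y^2$ multiplies $y^{1-a}$ by $\eta(a)$, so it maps (11) to (4). Using $J'=-w$ and $y^2J''=yf'(s)$, we can write this identity as

$$\rho V=\tilde U(V')+\bar rwV'-\kappa (V')^2/V''.$$

This is (14) after the two maximizations are carried out and $xV_x=-wV_w$ is used. Part (c) follows. ∎

**Necessity of (7).** This part is not needed for the theorem. Note that (A2) and (A4) do not depend on (7). There are two ways in which (7) can fail.

Suppose that $a_1\le\lambda_2$. Then $\gamma_1>1$, and $M_1(a_1,0)=\infty$ by (A2). By (4),

$$e^{-\rho t}\min\{U(c_t),0\}\le e^{-\rho t}\tilde U(e^{-Z_t})\mathbb 1_{\{Z_t<0\}}+H_tc_t.$$

The expected integral of the first term on the right is $-\infty$, and that of the second is at most $w$. Every admissible plan thus has infinite expected disutility, and none has a finite payoff.

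Suppose instead that $a_1>\lambda_2$ and $a_2\ge\lambda_1$. Lowering either $a_j$ lowers $U$ pointwise. We may therefore bound $V$ from below by replacing $a_1$ with a fixed number between $\max\{\lambda_2,0\}$ and $\min\{a_1,1\}$, and $a_2$ with a number in $(1,\lambda_1)$. The theorem applies to this modified problem.

Let the new $a_2$ increase to $\lambda_1$, so that $A_1\to\infty$. For fixed $w$, the solution of $w=f(s)$ then eventually has $y>1$ and $A_1y^{-\lambda_1}<w$, so $y\to\infty$. The last term in (11) is positive, and the modified value $J(y)+wy$ is at least $wy-O(y^{1-a_1})$, which tends to infinity. Hence $V(w)=\infty$.
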